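\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Size anti-Ramsey numbers of cliques: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 The {\bf size anti-Ramsey number} $AR_s(K_n)$ is the least size of a graph that cannot be properly edge-colored without creating a rainbow $K_n$. We give a short proof, using no outside results, that it has order $n^6/\log^2 n$. This contains the bounds of Axenovich, Knauer, Stumpp and Ueckerdt and their sharpening by Alon. The theorem on uncrowded hypergraphs behind the known upper bound is replaced by a single induction on the number of vertices.
\end{abstract}

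\maketitle

\section{Introduction}

An edge-coloring is \emph{proper} if each color class is a matching, and a subgraph is \emph{rainbow} if no color occurs on it twice. We write $G\to H$ if no proper edge-coloring of $G$ avoids a rainbow copy of $H$. The {\bf local anti-Ramsey number} $AR_{loc}(H)$ is the least $N$ with $K_N\to H$, and the {\bf size anti-Ramsey number} $AR_s(H)$ is the least $|E(G)|$ with $G\to H$. Thus
\begin{equation}\label{eq:compare}
 AR_s(H)\le\binom{AR_{loc}(H)}{2}.
\end{equation}

The size anti-Ramsey number and its online variants were introduced by Axenovich, Knauer, Stumpp and Ueckerdt~\cite{AKSU}. Our subject is their main theorem on cliques, \cite[Theorem~4]{AKSU}: there are constants $c_1,c_2>0$ with
\begin{equation}\label{eq:AKSU}
 c_1\,\frac{n^5}{\log n}\le AR_s(K_n)\le c_2\,\frac{n^6}{\log^2 n}.
\end{equation}
They derive both inequalities from the estimate $AR_{loc}(K_n)=\Theta(n^3/\log n)$, which they quote and which carries nearly all of the difficulty. Alon~\cite{A} later showed that the upper bound in~\eqref{eq:AKSU} is the true order.

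\smallskip

\noindent
\textbf{Our Results.}
We prove~\eqref{eq:AKSU} from scratch, in the sharp form
$$AR_s(K_n)=\Theta(n^6/\log^2 n).$$
The statement is known, and the contribution is the proof. Table~\ref{tab:overview} lists its three steps. We use no nibble, concentration inequality or local lemma, and we do not need Vizing's theorem. The results of~\cite{AKSU} on other graphs and on the online game are not treated here.

\begin{table}[h!]
 \renewcommand{\arraystretch}{1.25}
 \begin{tabular}{lll}
  \toprule
  Step & Conclusion & Method\\
  \midrule
  Lemma~\ref{lem:weight} & independent sets in hypergraphs & induction\\
  Theorem~\ref{thm:local} & $AR_{loc}(K_n)=O(n^3/\log n)$ & linearity of expectation\\
  Lemma~\ref{lem:coloring}, Theorem~\ref{thm:size} & $AR_s(K_n)=\Omega(n^6/\log^2n)$ & union bound\\
  \bottomrule
 \end{tabular}
 \vspace{0.5em}
 \caption{The steps of the proof.}
 \label{tab:overview}
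\end{table}

\noindent
\textbf{Related Work.}
Babai~\cite{B} proved $AR_{loc}(K_n)=\Omega(n^3/\log n)$. The matching upper bound is due to Alon, Lefmann and R\"odl~\cite{ALR}; see also~\cite{AJMP}. They pass to a random set of vertices and apply the theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS} on independent sets in uncrowded hypergraphs. We keep their sampling step. Our lower bound also follows known lines. Random matchings serve as color classes in~\cite{B,ALR}, the vertices are split by degree in~\cite{AKSU}, and the route to the sharp bound through graphs of bounded degree is that of~\cite{A}.

The main saving is in the hypergraph theorem. Its original proof is a long semi-random argument, and several shorter ones are now known. Verstra\"ete and Wilson~\cite{VW} analyze a non-uniform measure on independent sets. Dhawan~\cite{Dh} extends to hypergraphs a weight process of Martinsson and Steiner~\cite{M,MS}, and controls it by entropy estimates, thresholds on the weights and equalizing coin flips. Further versions of that process, with stronger conclusions than we need, are studied in~\cite{DLMVY,YZ,TF}.

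Lemma~\ref{lem:weight} borrows from this line of work. The exponential reweighting is that of~\cite{M,MS}. Measuring weights by entropy goes back to Johansson~\cite{J} and is applied to this process in~\cite{Dh}. For graphs, induction on a potential goes back to Shearer~\cite{S}, and weighted inductions appear in~\cite{Da,DDMNS}. What we add is a formulation as one inequality for hypergraphs with edges of arbitrary sizes. This inequality is its own induction hypothesis, so there is no process to track and no weight to truncate.

\smallskip

\noindent
\textbf{Organization of the Paper.}
\begin{itemize}
 \item Section~\ref{sec:weights} proves the inequality for hypergraphs.
 \item Section~\ref{sec:local} deduces the upper bound on $AR_{loc}(K_n)$.
 \item Section~\ref{sec:size} colors graphs with few edges and completes the proof.
\end{itemize}

Graphs are finite and simple, logarithms are natural, and $o(1)$ refers to $n\to\infty$.

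\section{Weights and Independent Sets}\label{sec:weights}

The edges of a hypergraph $F$ may have different sizes, but each has at least two vertices. A vertex set is \emph{independent} if it contains no edge, and $\alpha(F)$ is the largest size of such a set.

\begin{definition}
 Three edges form a \emph{triangle} if their pairwise intersections are three different single vertices. A hypergraph is \emph{locally sparse} if it has no triangle and any two of its edges share at most one vertex.
\end{definition}

Let $h(x)=x\log(1/x)$. Given positive weights $w(u)$ on the vertices of $F$, put $w(f)=\prod_{u\in f}w(u)$ for each edge $f$, and
$$\Phi(F,w)=\sum_{u\in V(F)}h(w(u))-\sum_{f\in E(F)}w(f).$$

\begin{lemma}[Weight Lemma]\label{lem:weight}
 Let $0<p<1$ and $L=2\log(1/p)$. If $F$ is locally sparse and all weights are at least $p$, then $\Phi(F,w)\le L\,\alpha(F)$.
\end{lemma}
\begin{proof}
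 We use induction on $|V(F)|$. If there are no vertices, both sides are $0$. Otherwise take any vertex $v$, and let
 $$a=w(v),\qquad \theta=e^{-a},\qquad S=\{u : \{u,v\}\in E(F)\}.$$
 We define two smaller weighted hypergraphs, one for rejecting $v$ and one for accepting it.
 \begin{itemize}
  \item For $(F_0,w_0)$, delete $v$ and all edges containing it, and divide the weight of each vertex of $S$ by $\theta$.
  \item For $(F_1,w_1)$, delete $S$ and all edges meeting it. Then remove $v$ from the vertex set and from each remaining edge. The weights are not changed.
 \end{itemize}
 Both are locally sparse, with edges of size at least two and weights at least $p$. An independent set of $F_0$ is independent in $F$, and so is an independent set of $F_1$ together with $v$. By induction,
 $$\Psi:=\theta\,\Phi(F_0,w_0)+(1-\theta)\,\Phi(F_1,w_1)\le L\,\alpha(F)-(1-\theta)L.$$

 We compare $\Psi$ with $\Phi(F,w)$ term by term. Vertices and edges that avoid $S\cup\{v\}$ contribute equally to both. Apart from $v$ itself, three cases remain.
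 \begin{enumerate}
  \item A vertex $u\in S$ contributes $\theta\,h(w(u)/\theta)=h(w(u))-a\,w(u)$ to $\Psi$. This is exactly what $u$ and the edge $\{u,v\}$ together contribute to $\Phi(F,w)$.
  \item An edge $f$ that meets $S$ and avoids $v$ has just one vertex in $S$, because $F$ has no triangle. It contributes $-\theta\cdot w(f)/\theta=-w(f)$ to $\Psi$.
  \item An edge $f\ni v$ with $|f|\ge3$ avoids $S$, because two edges share at most one vertex. It contributes $-(1-\theta)\,w(f)/a\ge-w(f)$ to $\Psi$.
 \end{enumerate}
 Hence $\Phi(F,w)\le\Psi+h(a)$, and it suffices to check that $h(a)\le(1-\theta)L$. If $a\ge1$, then $h(a)\le0$. If $p\le a<1$, then $a\le2(1-e^{-a})$ and $0<\log(1/a)\le L/2$.
\end{proof}

Giving every vertex weight $p$, we see that each locally sparse $4$-uniform hypergraph $F$ satisfies
\begin{equation}\label{eq:uniform}
 2\,\alpha(F)\ge p\,|V(F)|-\frac{p^4\,|E(F)|}{\log(1/p)}\qquad\text{for all }0<p<1.
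\end{equation}

\section{Local Anti-Ramsey Numbers}\label{sec:local}

\begin{theorem}\label{thm:local}
 For all large $n$, $AR_{loc}(K_n)\le\lceil 2000\,n^3/\log n\rceil$.
\end{theorem}
\begin{proof}
 Let $N=\lceil 2000\,n^3/\log n\rceil$ and color $K_N$ properly. Let $F$ be the hypergraph on $V(K_N)$ whose edges are the $4$-sets spanning two edges of the same color. Its independent sets are the rainbow cliques, so we need $\alpha(F)\ge n$.

 Any three vertices lie in at most three edges of $F$. Indeed, the fourth vertex must be joined to one of the three in the color of the edge between the other two, and each of these three options determines it. In particular $|E(F)|\le N^3$. The same fact bounds the number of obstructions to local sparsity. There are at most
 \begin{itemize}
  \item $N^3$ pairs of edges sharing three vertices, each spanning $5$ vertices;
  \item $9N^4$ pairs of edges sharing exactly two vertices, each spanning $6$ vertices;
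  \item $27N^6$ triangles, each spanning $9$ vertices.
 \end{itemize}
 For the last two counts, choose the shared vertices and one more vertex in each edge. Every edge then has at most three completions.

 Form a set $U$ by taking each vertex independently with probability $q=N^{-0.65}$. Let $X$ count the edges of $F$ inside $U$, and let $Y$ count the obstructions inside $U$. Then $\mathbb E|U|=qN=N^{0.35}$, $\mathbb EX\le q^4N^3$, and
 $$\mathbb EY\le q^5N^3+9q^6N^4+27q^9N^6=O(N^{0.15})=o(qN).$$
 Removing from $U$ a vertex of each obstruction leaves a locally sparse induced subhypergraph of $F$ with at least $|U|-Y$ vertices and at most $X$ edges. Apply~\eqref{eq:uniform} to it with $p=3n/(qN)=n^{-0.05+o(1)}$, and take expectations:
 $$2\,\alpha(F)\ge(3-o(1))\,n-\frac{81\,n^4/N}{(0.05+o(1))\log n}=(3-0.81-o(1))\,n\ge2n.\qedhere$$
\end{proof}

\section{Size Anti-Ramsey Numbers}\label{sec:size}

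For the lower bound we first treat graphs of bounded degree.

\begin{lemma}\label{lem:coloring}
 Let $n$ be large and $d=\lfloor10^{-6}n^3/\log n\rfloor$. Every graph with maximum degree at most $d$ and at most $d^2$ vertices has a proper edge-coloring with no rainbow $K_n$.
\end{lemma}
\begin{proof}
 Let $\rho=1/(16d)$ and $k=\binom n2$, so that $k\le d$. In each of the rounds $t=1,\ldots,d$, mark every edge independently with probability $\rho$. An edge that is marked for the first time in round $t$ gets color $t$, unless an adjacent edge is also marked in that round. At the end, give each uncolored edge a new color of its own. The resulting coloring is proper.

 Fix a copy $K$ of $K_n$. Each edge is marked at some time with probability at most $1/16$, independently of the others. So more than $k/2$ edges of $K$ are ever marked with probability at most $2^k16^{-k/2}=2^{-k}$.

 Let $B_t$ be the event that, after round $t$, no color occurs twice on $K$ and at least $k/2$ edges of $K$ have never been marked. Then $B_t\subseteq B_{t-1}$. Condition on any outcome of the first $t-1$ rounds for which $B_{t-1}$ holds. The unmarked edges of $K$ form at least $\frac12\cdot\frac k2\left(\frac k2-2n\right)\ge k^2/10$ pairs of disjoint edges. For such a pair $\{f,g\}$, consider the event that round $t$ marks $f$ and $g$, but no other edge of $K$ and no edge adjacent to $f$ or $g$. It has probability at least
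 $$\rho^2(1-\rho)^{k+4d}\ge\rho^2(1-5d\rho)\ge\rho^2/2,$$
 and it gives both $f$ and $g$ color $t$. These events are mutually exclusive for different pairs. Hence $\Pr(B_t\mid B_{t-1})\le1-k^2\rho^2/20$, and
 $$\Pr(B_d)\le\exp\left(-\frac{d\,k^2\rho^2}{20}\right)=\exp\left(-\frac{k^2}{5120\,d}\right)\le n^{-7n}.$$

 If $K$ is rainbow, then either $B_d$ holds or more than $k/2$ of its edges were marked. There are at most $d^{2n}\le n^{6n}$ choices for $K$, and $n^{6n}(n^{-7n}+2^{-k})<1$. So with positive probability no copy of $K_n$ is rainbow.
\end{proof}

\begin{theorem}\label{thm:size}
 There are constants $c_1,c_2>0$ such that for all $n\ge2$,
 $$c_1\,\frac{n^6}{\log^2n}\le AR_s(K_n)\le c_2\,\frac{n^6}{\log^2n}.$$
 In particular, \eqref{eq:AKSU} holds.
\end{theorem}
\begin{proof}
 Since $AR_s(K_n)$ is positive and non-decreasing in $n$, it is enough to consider large $n$. The upper bound follows from~\eqref{eq:compare} and Theorem~\ref{thm:local}.

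 For the lower bound, take $d$ as in Lemma~\ref{lem:coloring}, and let $G$ be a graph with at most $d^2/2$ edges. After discarding isolated vertices, $G$ has at most $d^2$ vertices. Let $V_1$ consist of the vertices of degree at most $d$, and $V_2$ of the others. Then $|V_2|\le d$, so the graph $G[V_1]\cup G[V_2]$ has maximum degree at most $d$. Color it by Lemma~\ref{lem:coloring}, and give each remaining edge of $G$ a new color of its own.

 A rainbow clique now has fewer than $n$ vertices in each of $V_1$ and $V_2$. Therefore $AR_s(K_{2n})\ge AR_s(K_{2n-1})>d^2/2$, which is the required bound.
\end{proof}

\section{Concluding Remarks and Open Questions}

Lemma~\ref{lem:coloring} applies to $K_d$. Together with Theorem~\ref{thm:local}, it therefore also proves the estimate $AR_{loc}(K_n)=\Theta(n^3/\log n)$ of~\cite{B,ALR}.

The comparison of the four anti-Ramsey numbers in~\cite[Theorem~1]{AKSU} has one outside ingredient, an upper bound on $AR_{loc}(K_n)$. Theorem~\ref{thm:local} supplies the logarithmic form noted there. Indeed, a graph $H$ with $k\ge2$ edges and no isolated vertices lies in $K_{2k}$, so $AR_{loc}(H)=O(k^3/\log k)$, while forcing $H$ takes at least $k$ edges in any version of the problem.

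We have made no attempt to optimize constants. For cliques the two sides of~\eqref{eq:compare} have the same order, and what remains of the first problem posed in~\cite{AKSU} includes the following question.

\begin{prob}
 Does $AR_s(K_n)\big/\binom{AR_{loc}(K_n)}{2}$ tend to $1$?
\end{prob}

\end{document}
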